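\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title[Inverse diffusion from internal data]
{A short proof of stability for inverse diffusion with redundant internal information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R30}
\keywords{Inverse conductivity, hybrid methods, power densities, Lipschitz stability}

\begin{document}

\begin{abstract}
Monard and Bal proved that a scalar diffusion coefficient $\sigma$ depends in a Lipschitz way on the internal functionals $H_{ij}=\sigma^{2\alpha}\nabla u_i\cdot\nabla u_j$ and on data at one point. Here the $u_i$ solve $\nabla\cdot(\sigma\nabla u_i)=0$, their gradients span $\Rm^n$, and $(n-2)\alpha+1\neq0$. We give a short proof of their theorem in its full generality. Differentiating the data once yields a linear algebraic system for $\nabla\log\sigma$ and the Hessians of the $u_i$, and it suffices to check that this system has no kernel. Neither a reconstruction formula nor a patching of local estimates is required.

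We also deduce their stability estimate for common Dirichlet data, in a stronger norm and without its spectral hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Boundary measurements of currents and voltages are sensitive to the conductivity of a tissue, but they locate its variations poorly. Hybrid imaging methods use a second physical effect, such as ultrasound or magnetic resonance, to obtain information from inside the body. We refer to \cite{B} for a survey.

The mathematical problem is to find the coefficient $\sigma$ of an elliptic equation from the functionals $H_{ij}=\sigma^{2\alpha}\nabla u_i\cdot\nabla u_j$ of several of its solutions. Power densities correspond to $\alpha=\frac12$ and current densities to $\alpha=1$.

For $\alpha=\frac12$, the problem was solved in the plane by Capdeboscq, Fehrenbach, de Gournay and Kavian \cite{CFGK}, and in three dimensions by Bal, Bonnetier, Monard and Triki \cite{BBMT}. Monard and Bal \cite[Theorem 2.3]{MB} obtained global Lipschitz stability in every dimension $n$ and for every $\alpha$ with $(n-2)\alpha+1\ne0$. Their proof has three stages. An exterior calculus computation expresses $\nabla\log\sigma$ in terms of a local frame of $n$ vectors $S_i=\sigma^\alpha\nabla u_i$. The Lie brackets of this frame and Koszul's formula then give a closed differential system for it. Finally, the system is integrated across overlapping subdomains, a stage for which \cite{MB} refers to \cite{BBMT}. The later treatments we know of also derive such a system explicitly, for anisotropic tensors in \cite{MB2} and with quaternions in \cite{MR}.

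Our main objective is to show that stability can be proved without computing this system. We keep $\nabla\log\sigma$ and the Hessians of the $u_i$ together as one unknown $z$. The product rule gives a linear equation $L_Sz=(\nabla H,0)$, and we only need to know that $L_S$ is injective. Injectivity is checked at a single point, where one may take the $S_i$ to be the canonical basis, and the check takes a few lines. All the solutions are handled at once, so no subdomains appear. A second objective is to derive from the same estimate the other stability theorem of \cite{MB}, which is proved there by means of a coupled elliptic system and the Fredholm alternative.

Several ingredients are borrowed. The unknowns $S_i$, and the plan of propagating their error from one point, come from \cite{CFGK,BBMT,MB}. The permutation of three indices in section \ref{sec:lemma} is the classical computation of Christoffel symbols. It also lies behind Koszul's formula, the rigidity of a deformation with given strain \cite{S}, and Liouville's theorem on conformal maps \cite{K}. Full-rank conditions, imposed on the symbol of the linearized problem, are the basis of \cite{KS,B2}. An algorithm that avoids tracking a cover appears in \cite{MR} for anisotropic tensors. The idea of recovering the $S_i$ at a boundary point from the Dirichlet data is used in \cite{BBMT} for $n=2$.

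Section \ref{sec:results} states the results. Sections \ref{sec:lemma} and \ref{sec:ODE} contain the whole proof of the main theorem. Section \ref{sec:dirichlet} treats Dirichlet data, and section \ref{sec:remarks} discusses two of the hypotheses.

\section{Statement of the main results}\label{sec:results}

Fix integers $m\ge n\ge2$, a bounded open convex set $X\subset\Rm^n$, and $\alpha\in\Rm$ such that
\[
\kappa:=(n-2)\alpha+1\neq0 .
\]
A \emph{conductivity} is a positive function $\sigma$ with $\log\sigma\in H^1_\loc(X)\cap L^\infty_\loc(X)$. This qualitative requirement gives a meaning to $\nabla\log\sigma$, which is used pointwise throughout \cite{MB}; see also section \ref{sec:reg}. Let $u=(u_1,\dots,u_m)$ consist of weak solutions in $H^1_\loc(X)$ of
\begin{equation}\label{eq:cond}
\nabla\cdot(\sigma\nabla u_i)=0\quad\text{in }X,
\end{equation}
and set
\[
S_i:=\sigma^\alpha\nabla u_i,\qquad S:=[S_1|\dots|S_m],\qquad H:=S^TS=(S_i\cdot S_j)_{i,j}.
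\]
Primed symbols refer to a second pair $(\sigma',u')$. Vectors, matrices and arrays carry the Euclidean norm $|\cdot|$. Since $X$ is convex, a function whose weak gradient is bounded by $\Lambda$ has a $\Lambda$-Lipschitz representative on $\overline X$, and we always use that representative.

The letter $I$ denotes an $n$-element subset of $\{1,\dots,m\}$, and $H^I:=(H_{ij})_{i,j\in I}$. Our hypothesis on the data, for given constants $M,c_0>0$, is
\begin{equation}\label{eq:hyp}
\|H\|_{W^{1,\infty}(X)}\le M,\qquad \max_I\,\det H^I(x)\ge c_0^2\quad\text{for all }x\in X.
\end{equation}
Under \eqref{eq:hyp}, $S$ takes its values almost everywhere in the compact set
\[
K:=\big\{S\in\Rm^{n\times m}:\ |S^TS|\le M,\ \ \max_I\,\det (S^TS)^I\ge c_0^2\big\},
\]
whose elements all have rank $n$. Unless otherwise stated, constants $C,c>0$ depend only on $n,m,\alpha,M,c_0$ and $\diam X$.

Everything rests on the following fact of linear algebra.

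\begin{lemma}\label{lem:L}
For $S\in\Rm^{n\times m}$, let $L_S$ be the linear map that sends $z=(F,B_1,\dots,B_m)$, where $F\in\Rm^n$ and the $B_i$ are symmetric $n\times n$ matrices, to
\[
L_Sz:=\Big(\big(2\alpha(S_i\cdot S_j)F+B_iS_j+B_jS_i\big)_{1\le i,j\le m},\ \big(\tr B_i+F\cdot S_i\big)_{1\le i\le m}\Big).
\]
Then $|z|\le C|L_Sz|$ for all $S\in K$ and all $z$.
\end{lemma}

\subsection*{Stability from data at one point}
The main theorem is the following.

\begin{theorem}[Global uniqueness and stability]\label{thm:main}
Suppose that $H$ and $H'$ satisfy \eqref{eq:hyp}. Then $\log\sigma$, $\log\sigma'$, $S$ and $S'$ are Lipschitz on $\overline X$. If $x_0\in\overline X$ and $\det H^I(x_0)\ge c_0^2$, then
\begin{equation}\label{eq:main}
\|\log\sigma-\log\sigma'\|_{W^{1,\infty}(X)}\le C\big(\ep_0+\|H-H'\|_{W^{1,\infty}(X)}\big),
\end{equation}
where
\[
\ep_0:=|\log\sigma(x_0)-\log\sigma'(x_0)|+\sum_{i\in I}|S_i(x_0)-S_i'(x_0)|.
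\]
\end{theorem}

\begin{remark}
In \cite{MB} one is given a finite open cover $\{\Omega_k\}$ of $X$ and index sets $\tau(k)$ such that $\det H^{\tau(k)}$ and $\det H'^{\tau(k)}$ are at least $c_0^2$ on $\Omega_k$, together with a point $x_0\in\overline{\Omega_{i_0}}\subset\overline X$. This implies the second part of \eqref{eq:hyp}, and the choice $I=\tau(i_0)$ is allowed by continuity of $H$. Hence Theorem \ref{thm:main} contains \cite[Theorem 2.3]{MB}, with a constant that is independent of the cover.
\end{remark}

\subsection*{Stability from Dirichlet data}
When the two families of solutions agree on the boundary, no data at $x_0$ are needed.

\begin{theorem}\label{thm:dir}
Suppose that $H$ and $H'$ satisfy \eqref{eq:hyp}, that $|\log\sigma|,|\log\sigma'|\le M$, and that $u=u'$ on $\partial X$. Then, with $C$ now allowed to depend on $X$,
\[
|\alpha|\,\|\log\sigma-\log\sigma'\|_{L^\infty(X)}+\|\nabla\log\sigma-\nabla\log\sigma'\|_{L^\infty(X)}\le C\|H-H'\|_{W^{1,\infty}(X)} .
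\]
\end{theorem}

\begin{remark}
For $\alpha\ne0$ this controls $\sigma^{-2\alpha}-\sigma'^{-2\alpha}$ in $W^{1,\infty}(X)$. The corresponding bound in \cite[Theorem 2.4]{MB} is in $H^1(X)$, and assumes that $-\kappa$ is not an eigenvalue of two compact operators built from $H$ and $H'$. For $\alpha=0$, replacing $\sigma$ by $2\sigma$ changes neither $u$ nor $H$. A bound on $\log\sigma-\log\sigma'$ itself then requires a normalization, such as $\sigma=\sigma'$ at one point, and with that normalization it follows from the gradient bound.
\end{remark}

\section{Proof of Lemma \ref{lem:L}}\label{sec:lemma}

The function $(S,z)\mapsto|L_Sz|$ is continuous on the compact set $K\times\{|z|=1\}$. It is therefore enough to show that $L_Sz=0$ implies $z=0$ when $S$ has rank $n$.

For fixed $F$, the first component of $L_Sz$ is bilinear in the pairs $(S_i,B_i)$ and $(S_j,B_j)$, and the second is linear in $(S_i,B_i)$. So the equation $L_Sz=0$ is preserved under any invertible linear recombination of these $m$ pairs. We may thus assume that $S_1,\dots,S_n$ is the canonical basis $e_1,\dots,e_n$ and that $S_i=0$ for $i>n$.

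For $i>n\ge j$ the first equation reads $B_ie_j=0$, so $B_i=0$ for $i>n$. For $i,j,k\le n$, the numbers $b_{ijk}:=B_ie_j\cdot e_k$ are symmetric in $(j,k)$ and satisfy
\[
b_{ijk}+b_{jik}=-2\alpha\,\delta_{ij}F_k,\qquad \sum_j b_{ijj}=-F_i .
\]
The symmetry and the first relation give
\begin{align*}
2b_{ijk}&=(b_{ijk}+b_{jik})+(b_{ikj}+b_{kij})-(b_{jki}+b_{kji})\\
&=2\alpha\,(\delta_{jk}F_i-\delta_{ij}F_k-\delta_{ik}F_j).
\end{align*}
Setting $k=j$ and summing over $j$, we find $-F_i=(n-2)\alpha F_i$, that is, $\kappa F=0$. Hence $F=0$, and then every $b_{ijk}$ vanishes. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:ODE}

\subsection{Differentiating the data}
Put $F:=\nabla\log\sigma$. Since $S$ is bounded, each $\nabla u_i$ is locally bounded. Testing \eqref{eq:cond} against $\varphi/\sigma$ with $\varphi\in C_c^\infty(X)$ gives
\begin{equation}\label{eq:lap}
\Delta u_i=-F\cdot\nabla u_i\in L^2_\loc(X).
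\end{equation}
By interior regularity for the Laplacian \cite[\S6.3.1]{E}, $u_i\in H^2_\loc(X)$. Thus $\sigma^\alpha$ and $\nabla u_i$ belong to $H^1_\loc\cap L^\infty_\loc$, where the product rule is valid. In terms of the symmetric matrices $B_i:=\sigma^\alpha\nabla^2u_i$, it gives
\begin{equation}\label{eq:dS}
\partial_kS_i=\alpha F_kS_i+B_ie_k ,
\end{equation}
and consequently $\nabla H_{ij}=2\alpha(S_i\cdot S_j)F+B_iS_j+B_jS_i$. Equation \eqref{eq:lap} says that $\tr B_i+F\cdot S_i=0$. Together, for $z:=(F,B_1,\dots,B_m)$,
\begin{equation}\label{eq:key}
L_Sz=(\nabla H,0)\quad\text{a.e. in }X.
\end{equation}
Lemma \ref{lem:L} gives $|z|\le C$, and then \eqref{eq:dS} gives $|\nabla S|\le C$. So $\log\sigma$ and $S$ are Lipschitz on $\overline X$. The same applies to the primed quantities.

\subsection{Comparing two solutions}
Let $h:=\|H-H'\|_{W^{1,\infty}(X)}$, take $\eta>0$, and consider the positive Lipschitz function
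\[
w:=\eta+h+|S-S'| .
\]
Subtracting the two copies of \eqref{eq:key}, we obtain
\[
L_S(z-z')=(\nabla H-\nabla H',0)-(L_S-L_{S'})z' .
\]
The entries of $L_S$ are polynomials in $S$, and $S,S',z'$ are bounded by $C$. The right-hand side is therefore at most $Cw$ in norm, and Lemma \ref{lem:L} yields
\begin{equation}\label{eq:zz}
|z-z'|\le Cw\quad\text{a.e. in }X.
\end{equation}
By \eqref{eq:dS} and \eqref{eq:zz}, $|\nabla w|\le|\nabla(S-S')|\le Cw$ almost everywhere. In other words $|\nabla\log w|\le C$, so that $w\le e^{C\diam X}w(x_0)$ on $\overline X$. We insert this in \eqref{eq:zz} and let $\eta\to0$:
\begin{equation}\label{eq:FF}
\|\nabla\log\sigma-\nabla\log\sigma'\|_{L^\infty(X)}\le C\big(h+|S(x_0)-S'(x_0)|\big)\qquad\text{for every }x_0\in\overline X .
\end{equation}

\subsection{The error at $x_0$}
At the point $x_0$ of the theorem, for $1\le j\le m$ and $i\in I$,
\[
(S_j-S_j')\cdot S_i=(H_{ij}-H'_{ij})-S_j'\cdot(S_i-S_i'),
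\]
which is at most $C(h+\ep_0)$ in absolute value. The matrix with columns $S_i(x_0)$, $i\in I$, is bounded by $C$ and has determinant at least $c_0$ in absolute value, so its inverse is bounded by $C$. Hence $|S(x_0)-S'(x_0)|\le C(h+\ep_0)$. Now \eqref{eq:FF} bounds the gradient of $\log\sigma-\log\sigma'$ by $C(h+\ep_0)$. This function is at most $\ep_0$ in absolute value at $x_0$, and \eqref{eq:main} follows. \qed

\begin{remark}
The argument also provides a reconstruction procedure. By \eqref{eq:key},
\[
z=(L_S^TL_S)^{-1}L_S^T(\nabla H,0).
\]
Substituting this in \eqref{eq:dS} and in $\nabla\log\sigma=F$ gives a closed first-order system for $(S,\log\sigma)$, which holds almost everywhere in the whole of $X$.
\end{remark}

\section{Dirichlet data: proof of Theorem \ref{thm:dir}}\label{sec:dirichlet}

In this section constants may depend on $X$, and $h$ is as above. In view of \eqref{eq:FF}, it suffices to find a point $x_0\in\partial X$ at which
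\begin{equation}\label{eq:goal}
|\alpha|\,|\log\sigma-\log\sigma'|\le Ch\qquad\text{and}\qquad|S-S'|\le Ch .
\end{equation}
By Theorem \ref{thm:main}, $\nabla u_i=\sigma^{-\alpha}S_i$ is Lipschitz on $\overline X$. Moreover $c\le|\nabla u|\le C$ by \eqref{eq:hyp}, and the same holds for $u'$. After subtracting one constant vector from both, we have $|u|,|u'|\le C$. The boundary of $X$ is Lipschitz, so it has a tangent plane and an outer unit normal $\nu$ at almost every point. At such points we write $a:=\partial_\nu u$ and $a':=\partial_\nu u'$, which are vectors in $\Rm^m$.

\subsection{Choice of the point}
By \eqref{eq:lap}, the function $p:=|u|^2$ satisfies $\Delta p=2|\nabla u|^2-F\cdot\nabla p$. Since $|F|\le C$, for a large fixed $\lambda$ we have
\[
\Delta e^{\lambda p}=\lambda e^{\lambda p}\big(2|\nabla u|^2-F\cdot\nabla p+\lambda|\nabla p|^2\big)\ge\lambda e^{\lambda p}\Big(2|\nabla u|^2-\frac{|F|^2}{4\lambda}\Big)\ge c ,
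\]
and likewise for $u'$. We add the two inequalities, integrate, and use $u=u'$ on $\partial X$:
\[
\int_{\partial X}2\lambda e^{\lambda|u|^2}\,u\cdot(a+a')\,ds\ge 2c\,|X| .
\]
Hence there is a point $x_0\in\partial X$ with a tangent plane at which $|a+a'|\ge c$. From now on everything is evaluated at $x_0$. The tangential derivatives of $u$ and $u'$ coincide there.

\subsection{The estimates at that point}
Let $t$ be a unit tangent vector. Since $S\in K$, we can solve $S\xi=t$ with $|\xi|\le C$. Equality of the tangential derivatives gives $S'\xi\cdot t=(\sigma'/\sigma)^\alpha$, and therefore
\[
(\sigma'/\sigma)^{2\alpha}\le|S'\xi|^2=\xi\cdot H'\xi\le\xi\cdot H\xi+Ch=1+Ch .
\]
Exchanging the two conductivities and taking logarithms proves the first half of \eqref{eq:goal}. In particular $|\sigma^\alpha-\sigma'^\alpha|$ and $|\sigma^{-2\alpha}-\sigma'^{-2\alpha}|$ are at most $Ch$.

The tangential contributions cancel in $\nabla u_i\cdot\nabla u_j-\nabla u_i'\cdot\nabla u_j'$, so
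\[
|aa^T-a'a'^T|=|\sigma^{-2\alpha}H-\sigma'^{-2\alpha}H'|\le Ch .
\]
For $d:=a-a'$ and $s:=a+a'$ we have $ds^T+sd^T=2(aa^T-a'a'^T)$ and
\[
|ds^T+sd^T|^2=2|d|^2|s|^2+2(d\cdot s)^2\ge2|d|^2|s|^2 .
\]
Since $|s|\ge c$, it follows that $|\nabla u-\nabla u'|=|d|\le Ch$. This and the bound on $\sigma^\alpha-\sigma'^\alpha$ give the second half of \eqref{eq:goal}. \qed

\section{Remarks on the hypotheses}\label{sec:remarks}

Nothing in this section is used in the proofs above.

\subsection{The excluded exponent}
Theorem \ref{thm:main} fails when $\kappa=0$, as the Kelvin inversion shows. Let $m=n\ge3$ and $\alpha=-1/(n-2)$, and let $X$ be the ball of radius $\frac12$ about a unit vector $x_0$. Take
\[
\sigma=1,\quad u=x-2(x\cdot x_0)x_0,\qquad\qquad \sigma'=|x|^{4-2n},\quad u'=x/|x|^2 .
\]
The fields $\sigma'\nabla u_i'=|x|^{2-2n}e_i-2|x|^{-2n}x_i\,x$ are divergence free, so both pairs solve \eqref{eq:cond}. The matrices $S=\mathrm{Id}-2x_0x_0^T$ and $S'=\mathrm{Id}-2xx^T/|x|^2$ are reflections. Thus $H=H'=\mathrm{Id}$ and $\ep_0=0$, although $\sigma\neq\sigma'$.

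\subsection{The regularity of $\sigma$}\label{sec:reg}
The standing assumption of \cite{BBMT} is that $\sigma$ is bounded above and below by positive constants and smooth enough for the solutions to be of class $C^1$. In that setting our requirement $\log\sigma\in H^1_\loc(X)$ follows from \eqref{eq:hyp}.

Indeed, near a given point we may renumber the solutions so that $\det H^I\ge c_0^2/2$ for $I=\{1,\dots,n\}$. Then $y=(u_1,\dots,u_n)$ is a local $C^1$ system of coordinates, and its Jacobian has absolute value $\sigma^{-n\alpha}(\det H^I)^{1/2}$. The matrix $A:=(\det H^I)^{-1/2}H^I$ and its inverse are Lipschitz in $y$. In these coordinates \eqref{eq:cond} reads
\[
\sum_j\int\sigma^\kappa A_{ij}\,\partial_{y_j}\varphi\,dy=0,\qquad 1\le i\le n,
\]
for every Lipschitz $\varphi$ with compact support. Choose $\varphi=(A^{-1})_{ki}\psi$ with $\psi$ a test function, and sum over $i$. This gives
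\[
\partial_{y_k}\sigma^\kappa=\sigma^\kappa\sum_{i,j}A_{ij}\,\partial_{y_j}(A^{-1})_{ki}
\]
in the sense of distributions. The right-hand side is bounded and $\kappa\ne0$, so $\log\sigma$ is locally Lipschitz.

\begin{thebibliography}{99}

\bibitem{B} G. Bal, \emph{Hybrid inverse problems and internal functionals}, in ``Inverse Problems and Applications: Inside Out II'', MSRI Publications 60, Cambridge University Press; arXiv:1110.4733.

\bibitem{B2} G. Bal, \emph{Hybrid inverse problems and redundant systems of partial differential equations}, arXiv:1210.0265.

\bibitem{BBMT} G. Bal, E. Bonnetier, F. Monard and F. Triki, \emph{Inverse diffusion from knowledge of power densities}, Inverse Probl. Imaging, \textbf{7} (2013), 353--375.

\bibitem{CFGK} Y. Capdeboscq, J. Fehrenbach, F. de Gournay and O. Kavian, \emph{Imaging by modification: numerical reconstruction of local conductivities from corresponding power density measurements}, SIAM J. Imaging Sci., \textbf{2} (2009), 1003--1030.

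\bibitem{E} L. C. Evans, ``Partial Differential Equations'', Graduate Studies in Mathematics 19, AMS, 1998.

\bibitem{K} S. Kobayashi, ``Transformation Groups in Differential Geometry'', Springer, 1972.

\bibitem{KS} P. Kuchment and D. Steinhauer, \emph{Stabilizing inverse problems by internal data}, Inverse Problems, \textbf{28} (2012), 084007.

\bibitem{MB} F. Monard and G. Bal, \emph{Inverse diffusion problems with redundant internal information}, Inverse Probl. Imaging, \textbf{6} (2012), 289--313.

\bibitem{MB2} F. Monard and G. Bal, \emph{Inverse anisotropic conductivity from power densities in dimension $n\ge3$}, Comm. Partial Differential Equations, \textbf{38} (2013), 1183--1207.

\bibitem{MR} F. Monard and D. Rim, \emph{Imaging of isotropic and anisotropic conductivities from power densities in three dimensions}, arXiv:1711.03137.

\bibitem{S} R. T. Shield, \emph{The rotation associated with large strains}, SIAM J. Appl. Math., \textbf{25} (1973), 483--491.

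\end{thebibliography}

\end{document}
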